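# Irreducible bundles on hyperkähler twistor spaces: classification and a rank bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the irreducible vector bundles on the twistor space of an arbitrary compact hyperkähler manifold. Away from finitely many fibres, they are direct images of fibrewise stable bundles along a canonical cover of the twistor line. We also prove that, on an irreducible hyperkähler manifold of complex dimension $2n$, a stable hyperholomorphic bundle which moves in a family has rank at least $n+1$. It follows that an irreducible bundle whose rank has no proper divisor greater than $n$ is generically fibrewise stable. For $n=1$ this is the prime rank theorem of Biswas and Tomberg. Finally, we obtain irreducible, nowhere fibrewise stable bundles for manifolds of $K3^{[n]}$ and generalized Kummer type in every dimension.

## 1. Introduction

Let $M$ be a compact connected hyperkähler manifold of positive dimension. The metric is part of the data. Let $\pi:Z\to\mathbb P^1$ be the twistor space, with fibres $M_t$. Stability always means slope stability, and *almost all* means all but finitely many.

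A nonzero torsion-free sheaf $E$ on $Z$ is *irreducible* if it has no coherent subsheaf $S$ with $0<\operatorname{rk}S<\operatorname{rk}E$. A bundle $E$ is *generically fibrewise stable* if $E_t=E|_{M_t}$ is stable for almost all $t$.

### Previous results

Kaledin and Verbitsky showed that generically fibrewise stable bundles are irreducible [KV, proof of Lemma 7.3]. Tomberg asked whether the converse holds. For irreducible simply connected $M$, he proved it in ranks 2 and 3, and whenever some $E_t$ is simple [To]. The strongest results I know of are those of Biswas and Tomberg [BT, Theorems 5.2 and 7.1]:

* If $M$ is simply connected, the converse holds in prime rank.
* If $M$ is a K3 surface, it fails in every composite rank. The examples are direct images along the covers $z\mapsto z^d$ of $\mathbb P^1$.

### New results

A simply connected $M$ is a product of irreducible hyperkähler manifolds. Let $2n(M)$ be the smallest complex dimension of a factor.

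**Theorem A.** *Let $M$ be simply connected and let $E$ be an irreducible bundle on $Z$. If every proper divisor of $\operatorname{rk}E$ is at most $n(M)$, then $E$ is generically fibrewise stable. This applies to every prime rank and to every rank at most $2n(M)+1$.*

Theorem A follows from a classification valid for every $M$ and every rank. A *cover* is a nonconstant holomorphic map $f:X\to\mathbb P^1$ from a compact connected Riemann surface. Write $Z_X=Z\times_{\mathbb P^1}X$, with projection $\varphi:Z_X\to Z$. Let $K_E$ be the algebra of rational sections of $\pi_*\mathcal End\,E$. It is finite-dimensional over $\mathbb C(t)$.

**Theorem B.** *For a nonzero vector bundle $E$ on $Z$, the following are equivalent.*

1. *$E$ is irreducible.*
2. *$K_E$ is a field, and $E_t$ is polystable for almost all $t$.*
3. *There are a cover $f:X\to\mathbb P^1$, a reflexive sheaf $F$ on $Z_X$, and an injection $\varphi_*F\to E$ with the following properties. Off finitely many fibres, $F$ is locally free and the injection is an isomorphism. For almost all $t$, the bundles $F_x$, $x\in f^{-1}(t)$, are stable and pairwise nonisomorphic.*

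*In this case $\mathbb C(X)\cong K_E$ over $\mathbb C(t)$, so the cover is unique. If $\deg f=1$, then $E$ is generically fibrewise stable. If $\deg f>1$, no $E_t$ is stable.*

We call $f$ the *spectral cover* of $E$, and $(d,r)=(\deg f,\operatorname{rk}F)$ its *type*. Thus $\operatorname{rk}E=dr$.

Let $R(M)$ be the set of $r\ge1$ for which $M$ carries uncountably many nonisomorphic stable hyperholomorphic bundles of rank $r$.

**Theorem C.** *Let $d\ge2$. An irreducible bundle of type $(d,r)$ exists if and only if $r\in R(M)$. Hence Tomberg's question has a positive answer in rank $N$ if and only if no proper divisor of $N$ lies in $R(M)$.*

*If $r\in R(M)$, every cover $f:X\to\mathbb P^1$ with $f^*\mathcal O(1)$ very ample and $H^1(X,f^*\mathcal O(1))=0$ is the spectral cover of an irreducible bundle of type $(\deg f,r)$. In particular, every compact Riemann surface $X$ occurs.*

The next theorem supplies the dependence on dimension. For a bundle $B$, write $\Delta(B)=c_2(\mathcal End\,B)$.

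**Theorem D.** *Let $M$ be simply connected, and let $B$ be a stable bundle on some $M_t$ with $SU(2)$-invariant $\Delta(B)$. If some nonzero $a\in\operatorname{Ext}^1(B,B)$ has $a^2=0$, then*
$$\operatorname{rk}B\ge n(M)+1.$$
*In particular, if $\operatorname{rk}B\le n(M)$, the reduced Kuranishi space of $B$ is a point. Every element of $R(M)$ is at least $n(M)+1$.*

Theorem A is immediate from Theorems B, C and D. Our last theorem shows where the converse fails.

**Theorem E.**

1. *$1\in R(M)$ if and only if $b_1(M)>0$. Thus the prime rank theorem holds exactly when $b_1(M)=0$.*
2. *If $M$ is simply connected and has a K3 factor, then $R(M)=\{2,3,\dots\}$.*
3. *Let $M$ be of $K3^{[n]}$ or generalized Kummer type, of complex dimension $2n\ge4$. Suppose that $H^2(M,\mathbb Z)$ has no nonzero $SU(2)$-invariant class. Then $R(M)\neq\emptyset$. So for some $r\ge n+1$ and every $d\ge2$, there is an irreducible bundle of rank $dr$ on $Z$ which is stable on no fibre.*

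On any complex manifold of these two types, the hypothesis of E(3) holds for the Ricci-flat metric in every Kähler class outside countably many hyperplanes. I do not determine $R(M)$ for irreducible $M$ of dimension at least four, and I do not know whether the bound in Theorem D is attained there.

## 2. Preliminaries

We use the following established facts.

**(H1) Invariant classes** [V1]. The group $SU(2)$ acts on the forms and the real cohomology of $M$. Invariant classes in $H^2$ have degree zero on every $M_t$. A class in $H^{2p}$ has type $(p,p)$ on $M_t$ exactly when it is fixed by the corresponding circle subgroup. Two distinct circle subgroups generate $SU(2)$, so a noninvariant class has type $(p,p)$ for at most two values of $t$.

Call $t$ *generic* if every integral $(1,1)$-class on $M_t$ is invariant. All but countably many $t$ are generic. A generic fibre has no divisors, and every nonzero torsion-free sheaf on it is semistable of degree zero.

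**(H2) Hyperholomorphic bundles** [V1, Theorems 2.3 and 2.5]. A *hyperholomorphic bundle* is a bundle on $M$ with a unitary connection whose curvature is $SU(2)$-invariant. It defines a holomorphic bundle on $Z$, and it is Hermite–Einstein of degree zero on every $M_t$.

Conversely, the Hermite–Einstein connection of a polystable bundle on $M_t$ with invariant $c_1,c_2$ is hyperholomorphic. This is usually stated for stable bundles. Its proof, a Chern–Weil comparison of the degrees of $\operatorname{ch}_2$ in different complex structures, does not use irreducibility of the connection.

Holomorphic maps between such bundles on $M_t$ are parallel. Hence restriction to $M_t$ identifies isomorphism classes of hyperholomorphic bundles with those of polystable bundles having invariant $c_1,c_2$. Irreducible connections correspond to stable bundles.

**(H3) Moduli** ([V1], [KV, §7], [BT, §6]). The reduced moduli space of stable hyperholomorphic bundles of fixed topological type is a singular hyperkähler variety. Its smooth locus $\mathcal N$ is a hyperkähler manifold. The fibre of $\operatorname{Tw}(\mathcal N)$ over $t$ parametrizes the corresponding bundles on $M_t$. For every cover $X$ and holomorphic map $g:X\to\operatorname{Tw}(\mathcal N)$ over $\mathbb P^1$, there is a vector bundle $F$ on $Z_X$ such that $F_x$ represents $g(x)$ for every $x$ [BT, Lemma 6.2].

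We record two consequences.

First, **if $r\in R(M)$, some stable hyperholomorphic bundle of rank $r$ has a positive-dimensional Kuranishi space.** Indeed, there are countably many smooth bundles of rank $r$. The holomorphic structures on each form a separable metric space. A bundle with zero-dimensional Kuranishi space has an open isomorphism class in this space, and there are only countably many open classes.

Second, let $\pi_X:Z_X\to X$ be the projection, with fibres $M_x$. The space $Z_X$ is a compact connected manifold. **Every irreducible hypersurface in $Z_X$ is a fibre**, since any other would cut out a divisor on a generic fibre.

Finally, let $V$ be a coherent sheaf on $Z_X$ which is locally free off finitely many fibres. The Chern classes of $V_x$ are constant for the remaining $x$, so they are invariant by (H1). Grauert's theorems give
$$
(\pi_{X*}V)\otimes\mathbb C(x)=H^0(M_x,V_x)\quad\text{for almost all }x. \tag{2.1}
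$$
A subscript such as $E_X$ denotes pullback to $Z_X$.

## 3. Proof of Theorem B

The first lemma extends destabilizing subsheaves from fibres to a finite base change. The use of exterior powers and Plücker relations follows Teleman [Te] and Tomberg [To].

**Lemma 3.1.** *Let $E$ be a vector bundle on $Z_Y$, and let $G\subset E$ be a nonzero coherent subsheaf which is a subbundle off finitely many fibres. Suppose that $G_y$ fails to be stable for infinitely many $y$. Then, for some finite cover $Y'\to Y$, the sheaf $G_{Y'}$ has a subsheaf of rank strictly between $0$ and $\operatorname{rk}G$.*

*Proof.* There is an $s$ with $0<s<\operatorname{rk}G$ such that infinitely many $G_y$ have a subsheaf $S_y$ of rank $s$ and nonnegative degree. We obtain nonzero maps
$$u_y:\det S_y\longrightarrow\Lambda^sG_y\subset\Lambda^sE_y.$$

*Step 1: the classes $c_1(S_y)$ form a finite set.* Fix a Hermitian metric on $\Lambda^sE$. For a local generator $e$ of $\det S_y$, put
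$$\Psi_y=\tfrac{i}{2\pi}\partial\bar\partial\log|u_y(e)|^2.$$
This is a globally defined closed current representing $-c_1(S_y)$. The curvature of $\Lambda^sE$ is bounded on the compact manifold $Z_Y$. Hence $\Psi_y+C\omega_y\ge0$ with $C$ independent of $y$, where $\omega_y$ is the Kähler form.

Since $\deg S_y\ge0$, these positive currents have uniformly bounded mass. All fibres have the same Riemannian metric, so their classes are bounded in $H^2(M,\mathbb R)$. This proves finiteness.

We may therefore assume that $c_1(S_y)=c\in H^2(M,\mathbb Z)$ is constant. By (H1) it is invariant. By (H2) it is the class of a hyperholomorphic line bundle.

*Step 2: after a finite base change, one line bundle $\mathcal L$ on $Z_Y$ restricts to infinitely many of the $\det S_y$.* If $b_1(M)=0$, this is already proved.

In general, the relative $\operatorname{Pic}^0$ is a compact family of tori
$$\mathcal J=R^1\pi_{Y*}\mathcal O/R^1\pi_{Y*}\mathbb Z\longrightarrow Y.$$
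It has a Poincaré bundle, because $\pi_Y$ has a section. After twisting by the line bundle from Step 1, $\mathcal J$ parametrizes pairs $(y,L)$ with $c_1(L)=c$. The locus
$$\Sigma=\{(y,L):\operatorname{Hom}(L,\Lambda^sE_y)\neq0\}$$
is closed and analytic.

For generic $y$, any such $L$ is the double dual of a Jordan–Hölder factor of $\Lambda^sE_y$. So $\Sigma_y$ is finite. Consequently each irreducible component of $\Sigma$ either lies in a fibre or is a curve dominating $Y$. One of these curves contains infinitely many of the points $(y,\det S_y)$. Replace $Y$ by its normalization and pull back the Poincaré bundle.

*Step 3: the Plücker equations.* Put
$$V=\mathcal L^{-1}\otimes\Lambda^sG,\qquad W=\mathcal L^{-2}\otimes\Lambda^{s-1}G\otimes\Lambda^{s+1}G.$$
The Plücker relations define a morphism $P:V\otimes V\to W$. Where $G$ is locally free, a vector $v$ is decomposable exactly when $P(v\otimes v)=0$.

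By GAGA, the sheaves $\pi_{Y*}V$, $\pi_{Y*}W$ and the induced pairing are algebraic. Over a nonempty Zariski open subset of $Y$, both sheaves are free and satisfy (2.1). There the equation $P(v\otimes v)=0$ defines a closed subscheme of the projective bundle of lines in $\pi_{Y*}V$.

The maps $u_y$ give points of this subscheme over infinitely many $y$. It therefore has a point over a finite extension $\mathbb C(Y')$ of $\mathbb C(Y)$. Clearing denominators gives a section $v$ of $V_{Y'}(D)$, with $D$ a sum of fibres, which is nonzero and decomposable at a general point. The kernel of exterior multiplication by $v$ on $G_{Y'}$ has rank $s$. ∎

The next lemma extends the irreducibility argument of [BT, §7].

**Lemma 3.2.** *Let $F$ be a nonzero torsion-free sheaf on $Z_X$, locally free off finitely many fibres. Suppose that, for uncountably many $t$, the bundles $F_x$, $x\in f^{-1}(t)$, are stable and pairwise nonisomorphic. Then $\varphi_*F$ is irreducible and $K_{\varphi_*F}=\mathbb C(X)$.*

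*Proof.* Put $d=\deg f$ and $r=\operatorname{rk}F$. Let $0\ne S\subset\varphi_*F$. The adjoint map $\varphi^*S\to F$ is nonzero. Since $Z_X$ is connected and $F$ is torsion-free, its restriction to $M_x$ is nonzero for all but countably many $x$.

Choose a generic $t$ as in the hypothesis, avoiding the branch points and the images of these exceptional $x$. Let $S'$ be the image of $S|_{M_t}$ in $\bigoplus_{x\in f^{-1}(t)}F_x$. It maps nontrivially to every $F_x$. Also $\operatorname{rk}S'\le\operatorname{rk}S$, since $S$ is locally free in codimension one.

The sheaf $S'$ is semistable of degree zero. Take a Jordan–Hölder filtration $(S'_i)$ with torsion-free stable factors. For each $x$, the first $S'_i$ mapping nontrivially to $F_x$ satisfies $(S'_i/S'_{i-1})^{**}\cong F_x$. Distinct $x$ give distinct $i$. Hence $\operatorname{rk}S\ge dr$, and $\varphi_*F$ is irreducible.

The field $\mathbb C(X)$ embeds in $K_{\varphi_*F}$. By (2.1), the latter has dimension $\dim\operatorname{End}(\bigoplus F_x)=d$ over $\mathbb C(t)$. So the two are equal. ∎

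**Proof of (1)⇒(2).** Among all covers $Y$ and nonzero subsheaves $G\subset E_Y$, choose one with $r=\operatorname{rk}G$ minimal. After further pullback and saturation, we may assume that $Y$ is Galois, with group $\Gamma$, and that $G$ is reflexive.

Let $G'=\sum_{\gamma\in\Gamma}\gamma G$. The invariant part of its direct image is a subsheaf of $E$ of rank $\operatorname{rk}G'$. Since $E$ is irreducible, $G'$ has full rank.

Choose a maximal collection $G_1,\dots,G_k$ of translates whose sum is direct. Every translate meets this sum in a nonzero subsheaf, which has rank $r$ by minimality. Thus
$$G_1\oplus\dots\oplus G_k\longrightarrow E_Y$$
is an injection of reflexive sheaves of equal rank. Its determinant vanishes only on finitely many fibres. Off these it is an isomorphism in codimension one, and hence an isomorphism.

Each $G_i$ is therefore a subbundle off finitely many fibres. By Lemma 3.1 and minimality of $r$, its restrictions to almost all fibres are stable. They have degree zero, so almost all $E_t$ are polystable.

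A nonzero element of $K_E$ is represented by a nonzero map $E\to E(D)$, with $D$ a sum of fibres. Irreducibility makes this map injective. So $K_E$ has no zero divisors and is a division algebra. Its centre is the function field of a complex curve. By Tsen's theorem, $K_E$ equals its centre.

**Proof of (2)⇒(3).** Write $K_E=\mathbb C(X)=\mathbb C(t)(\theta)$, of degree $d$ over $\mathbb C(t)$. Let $\Theta$ be the meromorphic endomorphism of $E$ corresponding to the function $\theta$.

For almost all $t$, the elements $1,\Theta_t,\dots,\Theta_t^{d-1}$ form a basis of $\operatorname{End}(E_t)$, by (2.1). Moreover the $d$ numbers $\theta(x)$, $x\in f^{-1}(t)$, are distinct, and
$$\prod_{x\in f^{-1}(t)}(\Theta_t-\theta(x))=0.$$
Thus $\operatorname{End}(E_t)\cong\mathbb C^d$. Since $E_t$ is polystable, the $d$ eigenbundles of $\Theta_t$ are stable and pairwise nonisomorphic.

Let $F\subset\varphi^*E$ be the kernel of $\varphi^*\Theta-\theta$, after clearing poles. It is reflexive. Off finitely many fibres it is a direct summand of $\varphi^*E$, and $F_x$ is the $\theta(x)$-eigenbundle. The composite
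$$\varphi_*F\longrightarrow\varphi_*\varphi^*E\xrightarrow{\ \mathrm{trace}\ }E$$
is therefore an isomorphism off finitely many fibres. It is injective because its source is torsion-free.

**Proof of (3)⇒(1) and the remaining assertions.** For a suitable sum of fibres $D$, we have $E(-D)\subset\varphi_*F\subset E$. Lemma 3.2 shows that $E$ is irreducible and $K_E=\mathbb C(X)$.

If $d=1$, almost all $E_t$ are stable. In general, semicontinuity gives $\dim\operatorname{End}(E_t)\ge d$ for every $t$. So no $E_t$ is stable when $d>1$. ∎

## 4. Proof of Theorem C

Let $E$ be irreducible of type $(d,r)$, with $d\ge2$. By (H2), almost every $F_x$ is the restriction of a stable hyperholomorphic bundle of rank $r$.

Suppose the same hyperholomorphic bundle $H$ occurs for infinitely many $x$. Then $\operatorname{Hom}(H_t,E_t)\neq0$ for infinitely many $t$. By (2.1), $\pi_*\mathcal Hom(H,E)$ has positive rank. Hence there is a nonzero map $H\otimes\pi^*\mathcal O(-k)\to E$ for large $k$. Its image has rank at most $r<dr$, a contradiction. Each $H$ therefore occurs only finitely often, and $r\in R(M)$.

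Conversely, let $r\in R(M)$. We deform a multiple cover of a twistor line, as in [BT]. By §2, some manifold $\mathcal N$ in (H3), parametrizing bundles of rank $r$, has a component of complex dimension $2k>0$. A horizontal twistor line of this component has normal bundle $\mathcal O(1)^{\oplus2k}$.

Let $f:X\to\mathbb P^1$ be a cover of degree $d$ such that $L=f^*\mathcal O(1)$ is very ample and $H^1(L)=0$. The horizontal line pulls back to a section of
$$\operatorname{Tw}(\mathcal N)\times_{\mathbb P^1}X\longrightarrow X$$
with normal bundle $L^{\oplus2k}$. Since $H^1(L)=0$, Kodaira's theorem [Ko] shows that every $v\in H^0(L^{\oplus2k})$ is the derivative of a family of sections $g_\varepsilon$.

Fix an unramified fibre $f^{-1}(t_0)=\{x_1,\dots,x_d\}$. The fibres $L_{x_i}$ are all identified with $\mathcal O(1)_{t_0}$. Since $L$ is very ample, a general $v$ has pairwise distinct values $v(x_i)$. For small $\varepsilon\neq0$, the points $g_\varepsilon(x_i)$ are then pairwise distinct. The same holds over all $t$ near $t_0$.

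By (H3), $g_\varepsilon$ gives a vector bundle $F$ on $Z_X$ satisfying Lemma 3.2. As $\varphi$ is finite and flat, $\varphi_*F$ is a vector bundle. It is irreducible, with spectral cover $f$ and type $(d,r)$.

On a curve of genus $g$, any line bundle of degree $d\ge2g+1$ is very ample and has $H^1=0$. Any base-point-free pencil of its sections gives a cover as above. Thus every curve occurs, and genus zero gives every $d$. ∎

## 5. Proof of Theorem D

Put $r=\operatorname{rk}B$ and $\dim_{\mathbb C}M=2m$. Starting from $a$, we construct $b\in\operatorname{Ext}^1(B,B)$ such that
$$
a^2=b^2=ab+ba=0,\qquad \eta:=\operatorname{tr}(ab)\neq0\ \text{ in }H^2(M_t,\mathcal O). \tag{5.1}
$$
A trace identity will then force $\eta^r=0$.

### Step 1: Hodge theory

Give $B$ its Hermite–Einstein metric. By (H2), the induced connection on $\mathcal End\,B$ is hyperholomorphic. We recall the part of Verbitsky's Hodge theory [V1] that we need.

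The quaternionic structure gives a parallel antilinear map $j$ on $\Lambda^{0,1}$. It commutes with $Sp(m)$ and satisfies $j^2=-1$. Extend it multiplicatively to $\Lambda^{0,*}$. In a unitary frame $e_1,je_1,\dots,e_m,je_m$, put
$$\tau=\sum_i e_i\wedge je_i.$$
This is a parallel nondegenerate $(0,2)$-form. Let $\Lambda_\tau$ be the adjoint of multiplication by $\tau$. Call a form *primitive* if $\Lambda_\tau$ kills it.

On the algebra $A^{0,*}(\mathcal End\,B)$, define the antilinear map $\rho(\alpha\otimes A)=j\alpha\otimes A^*$. For homogeneous elements,
$$
\rho(xy)=(-1)^{|x||y|}\rho(y)\rho(x),\qquad \rho^2x=(-1)^{|x|}x. \tag{5.2}
$$

*The operators $\rho$ and $\Lambda_\tau$ commute with the harmonic projection $\mathsf H$.* To see this, write the curvature of $\mathcal End\,B$ locally as $\sum\beta_i\otimes\operatorname{ad}Y_i$. Here the $Y_i$ are skew-Hermitian, and the $\beta_i$ are real invariant 2-forms, that is, elements of $\mathfrak{sp}(m)$. The Lichnerowicz formula for $\sqrt2(\bar\partial+\bar\partial^*)$ reads
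$$2\Delta_{\bar\partial}=\nabla^*\nabla+c\sum_i\beta_i\otimes\operatorname{ad}Y_i,$$
where $c$ is a real constant and $\mathfrak{sp}(m)$ acts naturally on $\Lambda^{0,*}$. Both $\rho$ and $\Lambda_\tau$ are parallel and commute with these actions. So they commute with the Laplacian.

*If $x$ is a nonzero primitive harmonic form of degree $q\in\{1,2\}$, then*
$$
[\operatorname{tr}(x\,\rho x)]\neq0\quad\text{in }H^{2q}(M_t,\mathcal O). \tag{5.3}
$$
Indeed, nonzero primitive forms exist only for $q\le m$, and then they form an irreducible representation of $Sp(m)$. By Schur's lemma, primitive scalar forms satisfy
$$\alpha\wedge j\alpha\wedge\tau^{m-q}=c_q|\alpha|^2\tau^m.$$
Testing on $e_1$ and on $e_1\wedge e_2$ shows that $c_q\ne0$. Expanding $x$ in a unitary frame of $\mathcal End\,B$ gives
$$\operatorname{tr}(x\,\rho x)\wedge\tau^{m-q}=c_q|x|^2\tau^m.$$
Multiplying by $\bar\tau^m$ and integrating proves (5.3).

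### Step 2: proof of (5.1)

Represent $a$ by a harmonic form and put $b=\rho a$. Then $b$ is harmonic. Every 1-form is primitive, so (5.3) gives $\eta\neq0$.

By (5.2),
$$\mathsf H(b^2)=-\mathsf H\rho(a^2)=-\rho\,\mathsf H(a^2)=0.$$
Thus $b^2=0$ in cohomology.

The last relation follows from a positivity argument in the style of Siu and Sampson. Put $h=\mathsf H(ab+ba)$. Formula (5.2) gives $\rho(ab)=ab$ and $\rho(ba)=ba$, so $\rho h=h$.

The form $ab+ba$ is traceless, hence so is $h$. Therefore $\Lambda_\tau h$ is a traceless holomorphic endomorphism of the stable bundle $B$. It vanishes, so $h$ is primitive.

Using $a^2=b^2=0$, we compute in cohomology:
$$
[\operatorname{tr}(h\,\rho h)]=\operatorname{tr}\big((ab+ba)^2\big)=\operatorname{tr}(abab)+\operatorname{tr}(baba)=0.
$$
The last equality is graded cyclicity of the trace, applied to the odd elements $a$ and $bab$. By (5.3), $h=0$. This proves (5.1).

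### Step 3: the trace identity

For $r\times r$ matrices $A_1,\dots,A_{r+1}$, the vanishing of $\Lambda^{r+1}\mathbb C^r$ gives the classical identity (see [Pr])
$$
\sum_{w\in\mathfrak S_{r+1}}\operatorname{sgn}(w)\prod_{\text{cycles }(i_1\dots i_k)\text{ of }w}\operatorname{tr}(A_{i_1}\cdots A_{i_k})=0.
$$
By multilinearity it holds for homogeneous $\mathcal End\,B$-valued forms, with an additional sign in each term from reordering the forms. Apply it to the $r+1$ $\bar\partial$-closed forms
$$\underbrace{ab,\dots,ab}_{r-1},\ a,\ b,$$
and pass to cohomology.

By (5.1), every word of length at least three in $a,b$ is zero in cohomology. So a permutation contributes only if it fixes the first $r-1$ indices. The two remaining terms give
$$\eta^{r-1}\operatorname{tr}(a)\operatorname{tr}(b)\pm\eta^r=0.$$
Since $H^1(M_t,\mathcal O)=0$, we obtain $\eta^r=0$.

If the irreducible factors of $M$ have dimensions $2n_i$, then
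$$H^*(M_t,\mathcal O)=\bigotimes_i\mathbb C[\tau_i]/(\tau_i^{n_i+1}),\qquad\deg\tau_i=2.$$
The nonzero class $\eta=\sum c_i\tau_i$ therefore satisfies $\eta^{n(M)}\neq0$. Hence $r\ge n(M)+1$.

### Step 4: deformations

The Kuranishi space of $B$ is the zero set of a holomorphic map $\kappa(v)=v^2+O(|v|^3)$ defined near $0\in\operatorname{Ext}^1(B,B)$. If it has positive dimension, choose nonzero zeros $v_i\to0$. Any limit point $a$ of $v_i/|v_i|$ satisfies $a\ne0$ and $a^2=0$. The remaining assertions of Theorem D now follow, using the first consequence recorded in §2. ∎

## 6. Proof of Theorem E

**Part (1).** If $b_1(M)>0$, there are uncountably many flat unitary line bundles. If $b_1(M)=0$, the group $\operatorname{Pic}(M_t)$ is countable. Now apply Theorem C.

**Part (2).** By (1) and pullback, it suffices to show that every $r\ge2$ lies in $R(M)$ for a K3 surface. Its tangent bundle is stable and has a smooth moduli space of dimension 90 [Mu]. This gives uncountably many stable hyperholomorphic bundles of rank two with trivial determinant.

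Each has holonomy $SU(2)$, since its holonomy is connected and irreducible. By Goursat's lemma, two nonisomorphic ones have joint holonomy $SU(2)\times SU(2)$. Their $(r-1)$-st symmetric powers are therefore stable and nonisomorphic.

**Part (3).** We construct a family on one manifold of each type and transport it along twistor paths. For Hilbert schemes the bundles below are Markman's [M2]. Kummer analogues appear in [Ya] and [Fo]. We verify directly the properties we need. Write $(\ ,\ )$ for the Beauville–Bogomolov form.

**Proposition 6.1.** *In each of the two deformation types, and each dimension $2n\ge4$, there are a projective manifold $Y$, a Kähler class $\omega$ with $\omega^\perp\cap\operatorname{Pic}Y=0$, and uncountably many nonisomorphic $\omega$-stable bundles $B$ of one rank $N$ with*
$$\Delta(B)=\tfrac{N^2}{12}\,c_2(Y).$$

*Proof.* For a bundle $V$, put
$$\delta(V)=\frac{\operatorname{ch}_2V}{\operatorname{rk}V}-\frac{c_1(V)^2}{2(\operatorname{rk}V)^2}=-\frac{\Delta(V)}{2(\operatorname{rk}V)^2}.$$
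This class is additive under tensor products. We choose the following data.

* In the Hilbert scheme case, $S$ is a K3 surface with $\operatorname{Pic}S=\mathbb Zh$ and $h^2=8$. Put $k=n$, $P=S^k$ and $Y=S^{[k]}$. Choose distinct members $G_1,\dots,G_k$ of Mukai's two-dimensional family of stable rank two bundles with $c_1=h$, $c_2=4$ [Mu].
* In the Kummer case, $(S,h)$ is a polarized abelian surface. Put $k=n+1$. Let $P\subset S^k$ and $Y\subset S^{[k]}$ be the zero fibres of the sum maps. Choose general $G_1,\dots,G_k\in\operatorname{Pic}^0S$.

In both cases the $G_i$ have the same Chern character, and $\delta(G_i)=-c_2(S)/24$. Put $V=G_1\boxtimes\dots\boxtimes G_k$.

The bundles $w^*V|_P$, $w\in\mathfrak S_k$, are pairwise nonisomorphic. In the first case this follows by restriction to the factors. In the second it holds because $\mathfrak S_k$ acts faithfully on $\operatorname{Pic}^0P$. They carry irreducible Hermite–Einstein connections, so they are stable, of equal slope, for the symmetric polarization $h_P$ induced by $h$. As the $G_i$ vary, we obtain uncountably many such orbits.

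Let $W=(S^{[k]}\times_{S^{(k)}}S^k)_{\rm red}$, with projections $p:W\to S^{[k]}$ and $q=(q_1,\dots,q_k):W\to S^k$. By Haiman's theorem [Ha], $p$ is finite and flat of degree $k!$. Define the vector bundles
$$\widetilde B=p_*q^*V,\qquad B=\widetilde B|_Y.$$

*The discriminant.* We show that $\delta(\widetilde B)=-c_2(S^{[k]})/24$. This suffices, because $Y$ has trivial normal bundle in $S^{[k]}$.

The noncurvilinear subschemes form a closed subset of codimension at least three. So we may check this identity in rational cohomology after pulling back to $W^\circ$, the part of $W$ over the curvilinear locus.

In suitable analytic coordinates, subschemes near a curvilinear one have equations
$$\prod_{i=1}^k(x-x_i)=0,\qquad y=Q(x),\quad\deg Q<k.$$
The ordered roots $x_i$ and the coefficients of $Q$ are coordinates on $W^\circ$. The scheme-theoretic preimage of the $(i,j)$ diagonal is the smooth divisor $D_{ij}=\{x_i=x_j\}$. Any two of $D_{ij},D_{il},D_{jl}$ meet transversally in the same submanifold $T_{ijl}$. Put
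$$
u=\sum_{i<j}[D_{ij}]^2,\qquad v=\sum_{i<j<l}[T_{ijl}],\qquad c=\sum_iq_i^*c_2(S).
$$

The universal subscheme $\Xi\subset W^\circ\times S$ is the union of the graphs $\Gamma_i$ of the $q_i$. Adding these one at a time filters $\mathcal O_\Xi$, with factors
$$\mathcal O_{\Gamma_i}(-\ell_i),\qquad \ell_i=\sum_{j<i}D_{ji}. \tag{6.1}$$
Let $\chi$ denote the alternating sum of relative Ext sheaves. The standard K-theory formula for the tangent bundle [EGL] gives
$$[p^*T_{S^{[k]}}]=\chi(\mathcal O,\mathcal O_\Xi)+\chi(\mathcal O_\Xi,\mathcal O)-\chi(\mathcal O_\Xi,\mathcal O_\Xi).$$
Since $K_S$ is trivial, substituting (6.1) yields
$$p^*\operatorname{ch}_2T_{S^{[k]}}=\sum_i\ell_i^2-\sum_{i,j}(q_i,q_j)^*[\mathrm{diagonal}].$$
The first sum is $u+2v$. In the second, the terms with $i=j$ add up to $c$. Each term with $i\ne j$ is $-[D_{ij}]^2$, by the excess intersection formula. Hence
$$-p^*c_2(S^{[k]})=3u+2v-c. \tag{6.2}$$

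Next consider $W^\circ\times_{S^{[k]}}W^\circ$. Over the first factor, it is locally the scheme of ordered factorizations $\prod(x-x_i')=\prod(x-x_i)$. Choosing the first point maps it flatly to $\Xi$, so (6.1) induces a filtration of its structure sheaf. Over $\Gamma_i$, repeat this with the second point and the remaining graphs, and continue.

The resulting factors are indexed by the orderings $w$ of $\{1,\dots,k\}$. The factor for $w$ is the structure sheaf of the graph of $w$, twisted by $-D_w$, where
$$D_w=\sum_{i<j}\epsilon_{ij}(w)D_{ij}.$$
Here $\epsilon_{ij}(w)$ is $1$ if $j$ precedes $i$, and $0$ otherwise. Since $\operatorname{ch}V$ is symmetric, flat base change gives
$$p^*\operatorname{ch}\widetilde B=q^*\operatorname{ch}V\cdot\sum_we^{-D_w}.$$
Thus $p^*\delta(\widetilde B)=-c/24+\frac12\operatorname{Var}(D_w)$, with the variance taken over a uniformly random ordering.

Each $\epsilon_{ij}$ has variance $1/4$, and disjoint pairs give independent variables. For $i<j<l$,
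$$\operatorname{Cov}(\epsilon_{ij},\epsilon_{il})=\operatorname{Cov}(\epsilon_{il},\epsilon_{jl})=\tfrac1{12},\qquad \operatorname{Cov}(\epsilon_{ij},\epsilon_{jl})=-\tfrac1{12}.$$
So $\operatorname{Var}(D_w)=u/4+v/6$, and
$$p^*\delta(\widetilde B)=(3u+2v-c)/24.$$
Comparison with (6.2) proves the discriminant formula.

*Stability.* We argue as Stapleton does for tautological bundles [St]. Let $P^\circ\subset P$ be the locus of distinct points. Its complement has codimension two, and $P^\circ/\mathfrak S_k$ is open in $Y$. The pullback of $B$ to $P^\circ$ is $\bigoplus_ww^*V$. In particular, $B$ determines the orbit of $V|_P$, so we have uncountably many $B$.

Let $\omega_0$ be the nef and big integral class on $Y$ induced by $h_P$. Let $B'\subset B$ have rank strictly between $0$ and $N$. Its pullback, extended and saturated, is an $\mathfrak S_k$-invariant subsheaf of $\bigoplus_ww^*V|_P$. The $h_P$-slope of this subsheaf is $k!$ times the $\omega_0$-slope of $B'$, as one sees on a complete intersection curve avoiding the diagonals.

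A saturated subsheaf of maximal slope in this direct sum is a partial sum of the summands. No proper nonzero partial sum is invariant. Hence $B'$ has smaller $\omega_0$-slope than $B$.

By the Fujiki relation, degree with respect to a Kähler class, or with respect to $\omega_0$, is a positive multiple of the Beauville–Bogomolov pairing with that class. So the integral class $\xi=Nc_1(B')-\operatorname{rk}(B')c_1(B)$ satisfies $(\xi,\omega_0)\le-1$.

Choose a Kähler class $\omega_1$ orthogonal to no nonzero class in $\operatorname{Pic}Y$. Degrees of subsheaves are bounded above, so $(\xi,\omega_1)\le C_B$ for a positive integer $C_B$ independent of $B'$. Uncountably many $B$ share one bound $C$. They are all stable for $\omega=\omega_0+\varepsilon\omega_1$ when $0<\varepsilon<1/C$. For all but countably many such $\varepsilon$, we also have $\omega^\perp\cap\operatorname{Pic}Y=0$. ∎

**Completion of the proof of E(3).** The bundles $\mathcal End\,B$ from Proposition 6.1 are polystable, with $c_1=0$ and $c_2=\frac{N^2}{12}c_2(Y)$. We claim that they form uncountably many isomorphism classes.

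Let $\operatorname{hol}_B$ be the holonomy of the Hermite–Einstein connection on $\mathbb P(B)$, regarded as a map from based loops to $PU(N)$. Let $K$ be the closure of its image. An isomorphism $\mathcal End\,B\cong\mathcal End\,B'$ is parallel, so it identifies the two adjoint holonomy representations. The adjoint representation of $PU(N)$ is faithful. Hence $\operatorname{hol}_{B'}=\psi\circ\operatorname{hol}_B$ for a continuous homomorphism $\psi:K\to PU(N)$.

There are countably many such $\psi$ up to conjugacy, and so countably many possibilities for $\mathbb P(B')$. Each determines $B'$ up to the countable group $\operatorname{Pic}Y$. This proves the claim.

Thus $(Y,\omega)$ has the following property:

> $(*)$ There are uncountably many nonisomorphic polystable bundles of rank $N^2$ with $c_1=0$ and with $c_2$ equal to $N^2/12$ times the second Chern class of the manifold.

By (H2), property $(*)$ passes between the fibres of a twistor family. On a manifold with trivial Picard group all slopes vanish, so $(*)$ is independent of the Kähler class.

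By the choice of $\omega$, a generic twistor fibre of $(Y,\omega)$ has trivial Picard group. By hypothesis, so does a generic $M_t$. Verbitsky proved that any two deformation equivalent irreducible holomorphic symplectic manifolds are joined by a finite chain of twistor families whose junctions have trivial Picard group ([V2]; see [M1, Theorem 6.14]). Therefore $M_t$ has property $(*)$.

So $M$ carries uncountably many hyperholomorphic bundles of rank $N^2$. Their stable summands cannot form a countable set. Hence $R(M)\neq\emptyset$, and Theorems B, C and D give the last assertion. ∎

## References

* [BT] I. Biswas, A. Tomberg, *On vector bundles over hyperkähler twistor spaces*, Math. Z. 300 (2022). Numbering refers to arXiv:1911.00833.
* [EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).
* [Fo] J. Foster, *The Lefschetz standard conjectures for 4d-dimensional Kummer-type hyper-Kähler varieties*, arXiv:2512.04114.
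* [Ha] M. Haiman, *Hilbert schemes, polygraphs and the Macdonald positivity conjecture*, J. Amer. Math. Soc. 14 (2001).
* [KV] D. Kaledin, M. Verbitsky, *Non-Hermitian Yang–Mills connections*, Selecta Math. 4 (1998).
* [Ko] K. Kodaira, *A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds*, Ann. of Math. 75 (1962).
* [M1] E. Markman, *The Beauville–Bogomolov class as a characteristic class*, J. Algebraic Geom. 29 (2020); arXiv:1105.3223.
* [M2] E. Markman, *Stable vector bundles on a hyper-Kähler manifold with a rank 1 obstruction map are modular*, Kyoto J. Math. 64 (2024).
* [Mu] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).
* [Pr] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976).
* [St] D. Stapleton, *Geometry and stability of tautological bundles on Hilbert schemes of points*, Algebra Number Theory 10 (2016).
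* [Te] A. Teleman, *Families of holomorphic bundles*, Commun. Contemp. Math. 10 (2008).
* [To] A. Tomberg, *Families of stable bundles on the fibres of the hyperkähler twistor projection*, arXiv:1908.05333.
* [V1] M. Verbitsky, *Hyperholomorphic bundles over a hyperkähler manifold*, J. Algebraic Geom. 5 (1996).
* [V2] M. Verbitsky, *Cohomology of compact hyperkähler manifolds and its applications*, Geom. Funct. Anal. 6 (1996).
* [Ya] Y. Yang, *Derived categories of generalized Kummer varieties: extended Mukai vector*, arXiv:2510.16279.
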